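\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}\newcommand{\TT}{\mathbb{T}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\fX}{\mathfrak{X}}\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}\newcommand{\m}{\mathfrak{m}}\newcommand{\n}{\mathfrak{n}}
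\newcommand{\fd}{\mathfrak{d}}\newcommand{\fr}{\mathfrak{r}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\f}{\mathbf{f}}\newcommand{\g}{\mathbf{g}}\newcommand{\LL}{\Lambda}
\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\RG}{\mathbf{R}\Gamma}\newcommand{\hot}{\,\widehat{\otimes}\,}
\DeclareMathOperator{\Char}{char}\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Integral and equivariant main conjectures for
$\mathrm{GL}_2\times\mathrm{Res}_{K/\QQ}\mathrm{GL}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-ordinary newform with large residual image, and $K$ an imaginary quadratic field in which $p$ splits. For every ray class character $\chi$ of conductor prime to $p$ and to the level, we prove that the characteristic ideals in the two main conjectures for $f_{/K}\otimes\chi$ divide Hida's $p$-adic $L$-functions. There is no error term and $p$ is not inverted. The result holds in Hida families and has an equivariant refinement, which shows that the truth of the conjectures is unchanged when $\chi$ is replaced by a congruent character. If $f$ has trivial nebentype and weight congruent to $2$ modulo $p-1$, we deduce the full integral main conjectures, including the equivariant one, for all $\chi$ of $p$-power order.
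\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p\geq7$ and an imaginary quadratic field $K$, of discriminant $D_K$, in which $p$ factors as $\p\p^c$. Consider a $p$-ordinary newform $f\in S_{k_f+2}(\Gamma_1(N_f),\epsilon_f)$ with $k_f\geq0$, the Hida family $\f$ through it, and a ray class character $\chi$ of $K$. Over the $\ZZ_p^2$-extension of $K$, the product $f_{/K}\otimes\chi$ has two $p$-adic $L$-functions and two Selmer groups. The Iwasawa main conjectures predict that each $L$-function generates the characteristic ideal of the corresponding Selmer group.

For $\chi\neq\chi^c$, B\"uy\"ukboduk and Lei \cite[Theorem 1.15 and \S6.2]{BL} proved that each characteristic ideal divides the $p$-adic $L$-function multiplied by two error terms. One is an unspecified power of $p$. The other, denoted $\mathscr C(u)$, accounts for the Galois lattice of a residually reducible CM family. We remove both, together with the restriction on $\chi$, and we prove equality for characters of $p$-power order.

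When $\chi$ is trivial, the following is known.
\begin{itemize}
\item Skinner and Urban \cite{SU}, using Kato's work \cite{Kato}, proved the three-variable conjecture when the root number is $+1$. Castella and Wan \cite{CW} treated cases of root number $-1$. Both need hypotheses on the inert primes dividing $N_f$ and on the residual ramification there.
\item Burungale, Skinner, Tian and Wan \cite{BSTW} determined the CM lattice and proved that the two conjectures are equivalent in weight two. Xu \cite{Xu} extended this to higher weights.
\item Burungale, Castella and Skinner \cite{BCS} and Yan and Zhu \cite{YZ} proved cases of the two-variable conjecture in weight two in which all primes dividing $N_f$ split in $K$. The paper \cite{BCS} points to the lack of a two-variable Euler system bound.
\end{itemize}
Less is known for other characters.
\begin{itemize}
\item For $p$-distinguished $\chi$ there is an Euler system over $K$ \cite{LLZ15,BL18}, and \cite{BL18} deduces the divisibility after inverting $p$. Kings, Loeffler and Zerbes \cite[\S11]{KLZ} prove integral bounds in the cyclotomic variable, assuming that the four-dimensional residual representation is irreducible.
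\item Wan \cite{Wan} and Castella, Liu and Wan \cite{CLW} prove results towards the opposite divisibility. Castella and Sano \cite{CS} study equivariant and twisted conjectures in the anticyclotomic direction.
\item Burungale and Sangiovanni Vincentelli \cite{BSV} have constructed an Euler system over $K$ with no $p$-distinguished hypothesis. Its reciprocity laws and its applications to main conjectures are announced for two sequels.
\end{itemize}

We work with the Beilinson--Flach Euler system over $\QQ$, as \cite{BL} does. The difficulty is that the relevant Galois representation can be reducible at the maximal ideal of the Iwasawa algebra. It is, however, irreducible at every prime of height one, with at most one exception. We therefore study the lattice, and run Kolyvagin's argument, over the local rings at these primes. The argument does not require the local ring to be normal, and so it applies to group rings. This lets us pass between congruent characters without knowing that any $\mu$-invariant vanishes.

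\subsection{Setup}
We fix embeddings of $\overline\QQ$ in $\mathbb C$ and in $\overline\QQ_p$, the latter inducing $\p$. Frobenius elements $\Fr$ are arithmetic. The coefficient ring $\cO$ is the ring of integers of a sufficiently large finite extension of $\QQ_p$. We write $Q(R)$ for the total ring of fractions of a ring $R$, $k(P)$ for the residue field at a prime $P$, and $x\sim y$ for equality up to a unit. Characteristic ideals over normal domains are divisorial ideals, and are zero for non-torsion modules.

The following hypotheses, all of which are made in \cite{BL}, are in force throughout.
\begin{itemize}
\item[\textbf{(N)}] $N_f$ is prime to $pD_K$, and ray class characters have conductor prime to $pN_f$.
\item[\textbf{($\tau_\f$)}] $\overline\rho_f(G_{\QQ(\mu_{p^\infty})})$ contains $\mathrm{SL}_2(\FF_p)$.
\item[\textbf{(D$_\f$)}] $\overline\rho_f$ is $p$-distinguished.
\end{itemize}

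\begin{defn}[Hida families and Galois representations]\leavevmode
\begin{itemize}
\item[i)] Let $\Gamma_K$ and $\Gamma_\cyc$ be the Galois groups of the $\ZZ_p^2$-extension and the cyclotomic $\ZZ_p$-extension of $K$. A superscript $\sharp$ on a group ring indicates the tautological Galois action.
\item[ii)] Let $\II$ be the normalization of the branch $\f$ of Hida's Hecke algebra over $\cO$. The ordinary stabilization of $f$ gives a map $\II\to\cO$. Put $A_\f=\II[[\Gamma_K]]$ and $A_f=\cO[[\Gamma_K]]$.
\item[iii)] Under our hypotheses the local Hecke algebra is Gorenstein, and the cohomology of modular curves gives a free $\II$-module $R_\f^*$ of rank two, on which $\Fr_\ell$ has trace $a_\ell(\f)$. At $p$ it has a submodule $F^+R_\f^*$ and an unramified quotient $F^-R_\f^*$, both free of rank one. Let $H_\f\in\II$ generate the congruence ideal. We write $R_f^*$ and $H_f$ for the specializations at $f$.
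\end{itemize}
\end{defn}

\begin{defn}[The two sides of the main conjectures] Let $h\in\{f,\f\}$ and $i\in\{1,2\}$.
\begin{itemize}
\item[i)] Put $\TT_{h,\chi}=R_h^*\otimes\chi\hot\cO[[\Gamma_K]]^\sharp$, and let
$\fX^{(i)}_{h,\chi}=\widetilde H^2_{\rm f}(K,\TT_{h,\chi};\Delta^{(i)})$
be the extended Selmer group of \cite{Nek}. The local conditions are unramified away from $p$. At $(\p,\p^c)$ they are given by the submodules $(F^+,F^+)$ if $i=1$, and $(\TT_{h,\chi},0)$ if $i=2$.
\item[ii)] In the notation of \cite{BL}, put
\[
\cL^{(1)}_{h,\chi}=H_h\,L_p(h_{/K}\otimes\chi,\Sigma^{(1)})|_{\Gamma_K},\qquad
\cL^{(2)}_{h,\chi}=H_\chi\,L_p(h_{/K}\otimes\chi,\Sigma^{(2)})|_{\Gamma_K}.
\]
These functions are recalled in \S\ref{sec_L}. Here $H_\chi$ is the congruence power series of the CM family of $\chi$.
\item[iii)] We call $\chi$ \emph{Eisenstein} if $\chi/\chi^c$ factors through $\Gamma_K$. In that case the CM family meets an Eisenstein family in weight one, and the order of $H_\chi$ at that point is fixed by Definition~\ref{def_H}.
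\end{itemize}
\end{defn}

\begin{defn}[Equivariant objects] Fix an ideal $\n$ of $K$ prime to $pN_f$, and a ray class character $\chi_0$ modulo $\n$ of order prime to $p$.
\begin{itemize}
\item[i)] Let $\cX$ be the set of ray class characters modulo $\n$ that are congruent to $\chi_0$. Every $\chi$ belongs to such a set. Let $\Sigma$ be the set of places dividing $pN_fD_K\mathbf N\n\,\infty$.
\item[ii)] Let $G$ be the maximal pro-$p$ quotient of the ray class group modulo $\n p^\infty$. For $\chi\in\cX$, define $\pi_\chi:\II[[G]]\to A_\f$ by $g\mapsto(\chi/\chi_0)(g)\,\overline g$, where $\overline g$ is the image of $g$ in $\Gamma_K$.
\item[iii)] Let $\fX_\Sigma$ be the second cohomology of the Selmer complex of $R_\f^*\otimes\chi_0\hot\cO[[G]]^\sharp$, with the condition $F^+$ at $\p$ and $\p^c$ and no condition at the other primes of $\Sigma$. Let $\cL_\Sigma\in\II[[G]]$ be the corresponding $p$-adic $L$-function, with the Euler factors at those other primes removed (see \S\ref{sec_L}).
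\end{itemize}
\end{defn}

\subsection{Main results}

Our first result holds for all $\chi$, including $\chi=\chi^c$. It does not assume that the branch $\f$ is regular.

\begin{theorem}[\S\ref{sec_div}]\label{thmA}
There is a non-zero $\cR_{\f,\chi}\in A_\f$, with non-zero image $\cR_{f,\chi}\in A_f$, such that
\[
\cL^{(i)}_{h,\chi}\,A_h=\cR_{h,\chi}\cdot\Char_{A_h}\bigl(\fX^{(i)}_{h,\chi}\bigr)
\qquad\text{for }h\in\{f,\f\}\text{ and }i\in\{1,2\}.
\]
In particular, $\Char_{A_h}(\fX^{(i)}_{h,\chi})$ divides $\cL^{(i)}_{h,\chi}$ in $A_h$.
\end{theorem}

As $\chi$ runs through $\cX$, the quotients $\cR_{\f,\chi}$ come from one element of the local ring $\II[[G]]$.

\begin{theorem}[\S\ref{sec_equiv}]\label{thmB}
There is an $\cR\in\II[[G]]$ such that
\[
\cL_\Sigma\,\II[[G]]=\cR\cdot\Fitt_{\II[[G]]}(\fX_\Sigma)
\qquad\text{and}\qquad \pi_\chi(\cR)\sim\cR_{\f,\chi}\quad(\chi\in\cX).
\]
Consequently, the following are equivalent.
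\begin{itemize}
\item[a)] $\cL_\Sigma$ generates $\Fitt_{\II[[G]]}(\fX_\Sigma)$.
\item[b)] $\cL^{(i)}_{h,\chi}$ generates $\Char_{A_h}(\fX^{(i)}_{h,\chi})$ for all $h$, all $i$ and all $\chi\in\cX$.
\item[c)] This is so for one triple $(h,i,\chi)$ with $\cL^{(i)}_{h,\chi}\neq0$.
\end{itemize}
\end{theorem}

Together with the cyclotomic main conjecture, this gives equality.

\begin{theorem}[\S\ref{sec_MC}]\label{thmC}
Suppose that $\epsilon_f$ is trivial and that $p-1$ divides $k_f$.
\begin{itemize}
\item[i)] For every $\chi$ of $p$-power order, every $h\in\{f,\f\}$ and every $i\in\{1,2\}$,
\[
\Char_{A_h}\bigl(\fX^{(i)}_{h,\chi}\bigr)=\cL^{(i)}_{h,\chi}\,A_h .
\]
\item[ii)] For $\chi_0=1$ and every $\n$, we have $\Fitt_{\II[[G]]}(\fX_\Sigma)=\cL_\Sigma\,\II[[G]]$.
\end{itemize}
\end{theorem}

Theorem~\ref{thmC} puts no condition on the root number, on the splitting in $K$ of the primes dividing $N_f$, or on the ramification of $\overline\rho_f$ at these primes. It therefore goes beyond the results listed above already for $\chi=1$. For a non-CM elliptic curve of conductor prime to $D_K$, it applies at every sufficiently large ordinary prime that splits in $K$.

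\begin{remark}
The full conjecture says that $\cR$ is a unit for all $f$ and all $\chi_0$. We do not prove this. Outside the range of Theorem~\ref{thmC}, we obtain the exact divisibility and a reduction of the equality to the characters $\chi_0$ of order prime to $p$. If $\chi_0=\chi_0^c$, which is the residually reducible case of \cite{BL}, Proposition~\ref{prop_cyc} reduces it further to the cyclotomic line.
\end{remark}

\subsection{Overview}
\begin{itemize}
\item In \S\ref{sec_CM} we determine the lattice of a CM family at primes of height one. In \S\ref{sec_BF} we place the Beilinson--Flach elements in the induced lattice.
\item Selmer complexes, $p$-adic $L$-functions and reciprocity laws occupy \S\ref{sec_Sel}. The cyclotomic results that we use are stated in \S\ref{sec_prior}.
\item The three theorems are proved in \S\ref{sec_results}. Transferring a main conjecture along congruences goes back to \cite{GV,EPW}, where $\mu=0$ is assumed. Replacing that assumption by a divisibility over a local ring is an idea found in \cite{FW}, for Hecke algebras.
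\item Appendix~\ref{app} contains the Euler system argument, and can be read on its own.
\end{itemize}

\section{CM Hida families and their lattices}\label{sec_CM}

\subsection{CM Hida families}
In each of $\Gamma_K$ and $G$, the inertia group at $\p^c$ maps isomorphically onto $\Gamma_\cyc$. Let $\Gamma_\p$ and $G_\p$ be the quotients by this inertia group. Then $\Gamma_K=\Gamma_\p\times\Gamma_\cyc$ and $G=G_\p\times\Gamma_\cyc$. We treat two situations at once, indexed by a symbol $\star$ which is either a character $\chi\in\cX$ or the letter $\Sigma$.

\begin{defn}\leavevmode
\begin{itemize}
\item[i)] Put $\LL_\chi=\cO[[\Gamma_\p]]$ and $B_\chi=A_\f$. Let $\psi_\chi:G_K\to\LL_\chi^\times$ be $\chi$ times the tautological character. Let $\g_\chi=\sum\psi_\chi(\Fr_{\mathfrak a})q^{\mathbf N\mathfrak a}$, summed over the ideals prime to $\p$ and to the conductor of $\chi$. This is a new cuspidal Hida family.
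\item[ii)] Put $\LL_\Sigma=\cO[[G_\p]]$ and $B_\Sigma=\II[[G]]$. Let $\psi_\Sigma:G_K\to\LL_\Sigma^\times$ be $\chi_0$ times the tautological character. Let $\g_\Sigma=\sum\psi_\Sigma(\Fr_{\mathfrak a})q^{\mathbf N\mathfrak a}$, summed over the ideals prime to $\p N_fD_K\mathbf N\n$. Its components are the depletions of the $\g_\chi$. It is thus an ordinary cuspidal eigenfamily, whose tame level has the same prime factors as $N_fD_K\mathbf N\n$.
\item[iii)] Put $\rho_\star=\Ind_{K/\QQ}\psi_\star=\LL_\star e_1\oplus\LL_\star e_2$, where $G_K$ acts on $e_1$ by $\psi_\star$ and on $e_2$ by $\psi_\star^c$. The group $G_{\QQ_p}=G_{K_\p}$ preserves $F^+\rho_\star=\LL_\star e_1$, and the quotient $F^-\rho_\star$ is unramified.
\end{itemize}
\end{defn}

If $\chi$ is Eisenstein, let $\nu$ be the character of $\Gamma_K$ with $\nu^2=\chi^c/\chi$. Then $\chi\nu$ lies in $\cX$ and is fixed by $c$. We let $P_\Eis$ be the kernel of the map $A_\f\to\II[[\Gamma_\cyc]]$ which sends $\gamma\in\Gamma_K$ to $\nu(\gamma)$ times its image in $\Gamma_\cyc$.

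\begin{lemma}\label{lem_primes}
The ring $B_\star$ is reduced and Cohen--Macaulay. Let $P$ be a height-one prime of it.
\begin{itemize}
\item[i)] If $p\in P$, then $P$ contains all minimal primes, and $B_\star/P=(\II/P')[[\Gamma_K]]$ for a prime $P'$ of $\II$. In particular $\psi_\star\bmod P$ is ramified at $\p$, so that $\psi_\star\not\equiv\psi_\star^c\bmod P$.
\item[ii)] If $p\notin P$ and $\star=\Sigma$, then some $\pi_\chi$ identifies $(B_\Sigma)_P$ with the localization of $A_\f$ at a height-one prime.
\item[iii)] If $\star=\chi$ and $\psi_\chi\equiv\psi_\chi^c\bmod P$, then $\chi$ is Eisenstein and $P=P_\Eis$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $\II$ is normal of dimension two, hence Cohen--Macaulay, and $G\cong G_{\rm tor}\times\Gamma_K$ with $G_{\rm tor}$ a finite $p$-group. This gives the first assertion and (i). The inertia groups above $p$ generate a torsion-free subgroup of $G$. So every character of $G_{\rm tor}$ is the restriction of some $\chi/\chi_0$, which gives (ii).

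In (iii) we have $p\notin P$ by (i), and $(\chi^c/\chi)(g)\equiv\overline g^{\,1-c}\bmod P$ for $g\in G_K$. Hence $\chi^c/\chi$ factors through $\Gamma_K$. If $\gamma$ generates $\ker(\Gamma_K\to\Gamma_\cyc)$, then $P$ contains $\gamma^2-\nu(\gamma)^2$, which generates $P_\Eis$.
\end{proof}

\subsection{Ordinary cohomology of modular curves}\label{sec_Ohta}
For a tame level $N$, let $\cH$ be the ordinary part of $\varprojlim_rH^1(Y_1(Np^r)_{\overline\QQ},\ZZ_p(1))$, as in \cite[\S7.2]{KLZ}. Let $\cH_X\subset\cH$ be its analogue for the compact curves, $\fh$ the cuspidal ordinary Hecke algebra, and $\LL_{\rm wt}=\ZZ_p[[1+p\ZZ_p]]$. The quotient $\cH/\cH_X$ comes from the cusps, so $G_\QQ$ acts on it through an abelian group. We use the following results of Ohta \cite{Ohta95,Ohta00}; see also \cite[\S\S7.2, 7.4 and 10.1]{KLZ}.
\begin{itemize}
\item[(O1)] There is a $G_{\QQ_p}$-stable submodule $F^+\cH\subset\cH_X$ which is free of rank one over $\fh$. The quotient $F^-\cH=\cH/F^+\cH$ is unramified and free over $\LL_{\rm wt}$. We fix a basis $\xi$ of $F^+\cH$.
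\item[(O2)] There is a perfect $\LL_{\rm wt}$-bilinear pairing $\langle\ ,\ \rangle$ on $\cH_X$ for which $\fh$ is self-adjoint.
\item[(O3)] For an unramified module $M$, put $\bD(M)=(M\hot W(\overline\FF_p))^{G_{\QQ_p}}$. Then $\bD(F^-\cH)$ is isomorphic to the module of ordinary $\LL_{\rm wt}$-adic forms. After twisting $F^+\cH$ by the weight character so that it becomes unramified, there is also an isomorphism $\omega:\bD(F^+\cH)\to\fh$.
\end{itemize}
For a cuspidal eigenfamily $\g$, let $\omega_\g$ be the base change of $\omega$. If $\g$ is new, let $\eta_\g$ be the functional on $\bD(F^-\cH)$ that takes the coefficient of $\g$ in a $\LL_{\rm wt}$-adic form. Up to units, these are the functionals of \cite[Proposition 10.1.1]{KLZ}. The ideal of denominators of $\eta_\g$ is the congruence ideal of $\g$. In particular, $H_\f\eta_\f$ maps $\bD(F^-R_\f^*)$ isomorphically onto $\II$.

\subsection{Induced lattices}
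Take $N$ to be the tame level of $\g_\star$, and let $\cH_\star$ be the base change of $\cH$ to $\LL_\star$ along the eigenvalues of $\g_\star$.

\begin{proposition}\label{prop_lattice}
There is a unique $\LL_\star[G_\QQ]$-linear map $u:\cH_\star\to\rho_\star\otimes Q(\LL_\star)$ with $u(\xi)=e_1$. If $\q$ is a prime of $\LL_\star$ of height at most one and $\psi_\star\not\equiv\psi_\star^c\bmod\q$, then $u(\cH_\star)_\q=(\rho_\star)_\q$.
\end{proposition}

\begin{proof}
Let $F$ be one of the fields whose product is $Q(\LL_\star)$. By the Eichler--Shimura relation, each element of $G_\QQ$ acts on $\cH_\star\otimes F$ as a root of its characteristic polynomial on $\rho_\star$. Since $\rho_\star\otimes F$ is absolutely irreducible, \cite[Theorem 1]{BLR} gives $\cH_\star\otimes F\cong(\rho_\star\otimes F)^m$. We have $m\geq1$ because $\cH$ is a faithful Hecke module. For $\gamma$ in the inertia group at $p$, (O1) gives
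\begin{equation}\label{eq_inertia}
(\gamma-1)\cH_\star\subset\LL_\star\xi .
\end{equation}
Taking $\psi_\star(\gamma)\neq1$, we find that $m=1$ and that $\xi$ spans the line $Fe_1$. This proves the first assertion. The same argument applies to $\cH_X$, so $u$ also identifies $\cH_X\otimes_\fh F$ with $\rho_\star\otimes F$.

Now let $\q$ have height one and put $R=(\LL_\star)_\q$. The representation $\rho_\star\otimes k(\q)$ is absolutely irreducible, so $R[G_\QQ]$ surjects onto $\mathrm{End}_R(\rho_\star\otimes R)$. Hence
\[
u(\cH_\star)_\q=Je_1\oplus Je_2
\]
for a fractional ideal $J\supset R$. We must show that $J=R$.

If $p\in\q$, we can choose $\gamma$ in \eqref{eq_inertia} with $\psi_\star(\gamma)-1\in R^\times$. Then $Je_1\subset Re_1$, as required.

If $p\notin\q$, then $R$ is a discrete valuation ring; let $F$ be its fraction field. The image of $\cH_X\otimes R$ has the form $J'e_1\oplus J'e_2$. The matrix algebra acts commutatively on $(J/J')^2$, so $J'=J$. Put $\fh^*=\Hom_{\LL_{\rm wt}}(\fh,\LL_{\rm wt})$ and consider the $\fh$-bilinear map
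\[
\beta:\cH_X\times\cH_X\longrightarrow\fh^*,\qquad \beta(x,y)(t)=\langle tx,y\rangle .
\]
By (O1), $\fh\xi\cong\fh$ is a $\LL_{\rm wt}$-direct summand of $\cH_X$. By (O2), the map $\beta(\xi,\cdot)$ is therefore surjective. Let $W$ be the image of $\fh^*\otimes_\fh R$ in $\fh^*\otimes_\fh F$. It is finitely generated and torsion-free, and it is non-zero because $\fh^*$ is faithful. Extend $\beta$ to $\rho_\star\otimes F$ and write $M=Je_1\oplus Je_2$. Then
\[
JW=J\beta(e_1,M)=\beta(Je_1,M)\subset\beta(M,M)\subset W .
\]
It follows that $J\subset R$.
\end{proof}

\begin{defn}\label{def_H}
Through $u$, we regard $\eta_{\g_\chi}$ as a $Q(\LL_\chi)$-valued functional on $\bD(F^-\rho_\chi)$. We choose $H_\chi\in Q(\LL_\chi)^\times$ so that $H_\chi\eta_{\g_\chi}$ maps $\bD(F^-\rho_\chi)$ isomorphically onto $\LL_\chi$.
\end{defn}

\begin{remark}
By Proposition~\ref{prop_lattice}, $H_\chi$ generates the congruence ideal at every height-one prime with $\psi_\chi\not\equiv\psi_\chi^c$. If $\chi$ is not Eisenstein, this covers all height-one primes. Then $H_\chi$ is the usual congruence power series, and $u$ maps $\cH_\chi$ into $\rho_\chi$ with finite cokernel. The latter is hypothesis \textbf{(Ind)} of \cite{BL}, verified there when $\chi\not\equiv\chi^c$. The family with $\chi=1$ is analysed in \cite{BSTW}, also at its Eisenstein point. A closely related statement, for the CM submodule of the cohomology, is proved by different means in \cite[Theorem 1.7.14]{BSV}.
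\end{remark}

\section{Beilinson--Flach elements}\label{sec_BF}

\subsection{The Rankin--Selberg representation}
Consider the free $B_\star$-module of rank four
\[
\bT_\star=R_\f^*\hot\rho_\star\hot\cO[[\Gamma_\cyc]]^\sharp .
\]
Thus $\bT_\chi=\Ind_{K/\QQ}\TT_{\f,\chi}$, and this is the base change of $\bT_\Sigma$ along $\pi_\chi$. Let $F^{(1)}\subset\bT_\star$ be the submodule defined by $F^+R_\f^*$, and $F^{(2)}$ the one defined by $F^+\rho_\star$. Put
\[
\bT_\star^+=F^{(1)}+F^{(2)},\qquad \bT_\star^-=\bT_\star/\bT_\star^+,\qquad \Gr^{(i)}=\bT_\star^+/F^{(i)} .
\]

\begin{lemma}\label{lem_image}\leavevmode
\begin{itemize}
\item[i)] There are $\sigma,\tau\in G_{\QQ(\mu_{p^\infty})}$ such that $\sigma$ acts on $\bT_\star$ by $-1$ and $\tau$ acts, in a suitable basis, by $U\oplus(-U)$, where $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item[ii)] If $P$ is a prime with $\psi_\star\not\equiv\psi_\star^c\bmod P$, then $\bT_\star\otimes k(P)$ is absolutely irreducible.
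\item[iii)] Let $V$ be one of $F^{(1)}\cap F^{(2)}$, $\Gr^{(1)}$, $\Gr^{(2)}$, $\bT_\star^-$, and let $P$ have height one. The character of $G_{\QQ_p}$ on $V\otimes k(P)$ is neither trivial nor cyclotomic. Hence $\RG(\QQ_p,V)_P$ is a free module of rank one placed in degree one.
\end{itemize}
\end{lemma}

\begin{proof}
By \textbf{($\tau_\f$)} and the main theorem of \cite{Man}, which applies as $p\geq7$, the image of $G_\QQ$ in $\mathrm{Aut}(R_\f^*)$ contains a conjugate of $\mathrm{SL}_2(\ZZ_p)$. This group is perfect, so it lies in the image of $G_{K^{\rm ab}}$. The group $G_{K^{\rm ab}}$ acts trivially on $\rho_\star$ and on $\mu_{p^\infty}$. This provides $\sigma$. It also shows that, over any extension of $k(P)$, each subrepresentation of $\bT_\star$ is the tensor product of $R^*_\f$ with a subrepresentation of the remaining factor. This proves (ii).

For each prime $q\mid D_K\mathbf N\n$, choose an element of the inertia group at $q$ which inverts $\mu_{q^\infty}$. Let $\tau_0$ be the product of these elements. By \textbf{(N)}, it acts trivially on $R_\f^*$ and on $\mu_{p^\infty}$. A Dirichlet character ramified only at these $q$ takes the same value at $\tau_0$ as at complex conjugation. Applying this to the character $\epsilon_K$ of $K$, and to the composite of $\chi_0$ with the transfer, we get $\tau_0\notin G_K$ and $\chi_0(\tau_0^2)=1$. The character $\psi_\star/\chi_0$ has pro-$p$ image and $\tau_0$ has order two in $G_\QQ^{\rm ab}$, so $\psi_\star(\tau_0^2)=1$. Therefore $\tau_0$ acts on $\rho_\star$ with eigenvalues $1$ and $-1$. Take for $\tau$ the product of $\tau_0$ with an element of $G_{K^{\rm ab}}$ that acts on $R_\f^*$ by $U$.

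In (iii), the character is an $\II$-valued character times the tautological character of a decomposition group above $p$. That group has open image in $\Gamma_K$ and in $G$. If the character were trivial or cyclotomic modulo $P$, then $B_\star/P$ would be finite over $\II$, and $P$ would have height at least two. The last assertion follows from local duality and the local Euler characteristic formula.
\end{proof}

\subsection{The Euler system}
Fix an integer $c_0>1$, prime to $6$, with
\begin{equation}\label{eq_c}
c_0\equiv1\bmod pN_f,\qquad c_0\equiv-1\bmod D_K\mathbf N\n .
\end{equation}
Let ${}_{c_0}\mathcal{BF}_m$ be the Beilinson--Flach classes of $\f$ and $\g_\star$ \cite[Definition 8.1.1]{KLZ}, corestricted to the maximal $p$-subextension $\QQ(m)$ of $\QQ(\mu_m)$. They have coefficients in $R_\f^*\hot\cH_\star\hot\cO[[\Gamma_\cyc]]^\sharp$. We set
\[
z_\star=u({}_{c_0}\mathcal{BF}_1)\in H^1(G_{\QQ,\Sigma},\bT_\star)\otimes Q(B_\star).
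\]

\begin{proposition}\label{prop_ES}
Let $P$ be a height-one prime of $B_\star$. Assume that $P\neq P_\Eis$ if $\star=\chi$, and that $p\in P$ if $\star=\Sigma$. Then, for some $s\in B_\star\setminus P$, the class $sz_\star$ is the bottom class of a locally restricted Euler system for $(\bT_\star,\bT_\star^+)$ in the sense of Definition~\ref{def_ES}.
\end{proposition}

\begin{proof}
The prime $P\cap\LL_\star$ has height at most one. By Lemma~\ref{lem_primes} and Proposition~\ref{prop_lattice}, there is an $s\in\LL_\star\setminus P$ such that $su$ maps $\cH_\star$ into $\rho_\star$. This map respects $F^+$. By \cite[Proposition 8.1.7]{KLZ}, the classes $su({}_{c_0}\mathcal{BF}_m)$ therefore vanish in the cohomology of $\bT_\star^-$ above $p$.

After multiplication by units, these classes satisfy norm relations whose factor at $\ell$ is congruent modulo $\ell-1$ to the one in Definition~\ref{def_ES}; see \cite[Theorem 3.4.1]{LLZ14} and \cite[\S11.4]{KLZ}. As in the latter reference, \cite[Lemma 9.6.1]{Rubin} corrects the factors. It replaces each class by a linear combination, with group ring coefficients, of restrictions of classes of lower or equal level. It thus preserves the condition at $p$, and it does not change the bottom class.
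\end{proof}

\section{Selmer complexes, $p$-adic $L$-functions and reciprocity laws}\label{sec_Sel}

\subsection{Selmer complexes}
Let $C^{(i)}_\star=C(\bT_\star,F^{(i)})$ and $C^+_\star=C(\bT_\star,\bT_\star^+)$ be the complexes \eqref{eq_C}. They impose no condition at the primes of $\Sigma$ other than $p$. Complex conjugation has two eigenvalues $-1$ on $\bT_\star$. By \S\ref{app_setup}, the complex $C^{(i)}_\star$ is therefore represented by a square matrix, placed in degrees one and two. Its determinant $\fd^{(i)}_\star$ generates the Fitting ideal of $H^2(C^{(i)}_\star)$ and commutes with base change. By Shapiro's lemma, $F^{(i)}$ corresponds to the condition $\Delta^{(i)}$ above $p$. In particular
\[
\Fitt_{B_\Sigma}(\fX_\Sigma)=(\fd^{(1)}_\Sigma),\qquad \pi_\chi(\fd^{(1)}_\Sigma)\sim\fd^{(1)}_\chi .
\]

Let $v$ run over the finite primes of $K$ in $\Sigma$ that do not divide $p$, and put
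\[
e_\chi=\prod_v\det\Bigl(1-\Fr_v\ \Big|\ \TT_{\f,\chi}(-1)_{I_v}\otimes Q(A_\f)\Bigr).
\]
Each factor is a polynomial over $\II$, with constant term $1$, in the image $\gamma_v$ of $\Fr_v$ in $\Gamma_K$. At an arithmetic point $x$, it specializes to the inverse of the Euler factor at $v$ of $L(\TT_x^*(1),0)$. This is because the rank of the inertia coinvariants does not jump at arithmetic points of a new branch \cite[\S12.7.14]{Nek}.

\begin{lemma}\label{lem_prim}
Let $A'$ be one of the quotients $A_\f$, $A_f$, $\cO[[\Gamma_\cyc]]$ of $A_\f$, and let $\TT'=\TT_{\f,\chi}\otimes A'$.
\begin{itemize}
\item[i)] The image of $e_\chi$ in $A'$ is non-zero and generates $\Char_{A'}\bigl(\bigoplus_vH^2(K_v,\TT')\bigr)$. It lies in no height-one prime containing $p$.
\item[ii)] We have $\fd^{(i)}_\chi A'=e_\chi\cdot\Char_{A'}\widetilde H^2_{\rm f}(K,\TT';\Delta^{(i)})$.
\end{itemize}
\end{lemma}

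\begin{proof}
Write $A'=R[[\Gamma]]$, with $R=\II$ or $\cO$. The element $\gamma_v$ has infinite order in $\Gamma$. By local duality, $H^2(K_v,\TT')$ is the cokernel of $\Fr_v-1$ on $\TT'(-1)_{I_v}$. Let $P$ be a height-one prime. If $P\cap R=0$, then $\TT'(-1)_{I_v}$ is free at $P$, and the length of the cokernel is the valuation of the determinant. Otherwise $P=P'A'$ for a prime $P'$ of $R$, and $\gamma_v$ is transcendental over $k(P')$. Then the cokernel vanishes at $P$ and the determinant is a unit there. This proves (i).

We have $H^1(I_v,\TT')=N[[\Gamma]]$ for a finitely generated $R$-module $N$. Frobenius acts by an automorphism of $N$ times $\gamma_v$, so it has no non-zero invariants. Also $\widetilde H^3_{\rm f}=0$, by Lemma~\ref{lem_image}(i) and global duality. Comparing the unramified conditions with the relaxed ones gives
\[
0\longrightarrow\widetilde H^2_{\rm f}(K,\TT';\Delta^{(i)})\longrightarrow H^2(C^{(i)}_\chi\otimes A')\longrightarrow\bigoplus_vH^2(K_v,\TT')\longrightarrow0,
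\]
and (ii) follows.
\end{proof}

\subsection{Hida's $p$-adic $L$-functions}\label{sec_L}
For eigenforms $f'$ and $g'$, of weights $k>l$ and levels $N_{f'}$ and $N_{g'}$, put
\[
L(f',g',s)=L_{(N_{f'}N_{g'})}(\epsilon_{f'}\epsilon_{g'},2s+2-k-l)\sum_na_n(f')a_n(g')n^{-s}.
\]
Hida \cite{Hida} constructed an element $L_p(\f,\g_\star)\in H_\f^{-1}B_\star$ with the following property; we use the normalization of \cite[Theorems 2.7.4 and 7.7.2]{KLZ}. Consider a point at which the families specialize to the ordinary stabilizations of forms $f',g'$ of level prime to $p$, and at which $\bT_\star$ specializes to $R_{f'}^*\otimes R_{g'}^*(1-s)$ with $l\leq s\leq k-1$. The value there is
\begin{equation}\label{eq_interp}
\frac{\cE(f',g',s)}{\cE(f')\cE^*(f')}\cdot
\frac{\Gamma(s)\Gamma(s-l+1)}{\pi^{2s-l+1}(-i)^{k-l}2^{2s+k-l}\langle f',f'\rangle}\cdot L(f',g',s).
\end{equation}
The factors $\cE$ and $\cE^*$ depend only on $s$ and on the Satake parameters at $p$. Only the first family has to be new. Exchanging the two families gives $L_p(\g_\chi,\f)$. We put
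\[
\cL^{(1)}_{\f,\chi}=H_\f L_p(\f,\g_\chi),\qquad
\cL^{(2)}_{\f,\chi}=H_\chi L_p(\g_\chi,\f),\qquad
\cL_\Sigma=H_\f L_p(\f,\g_\Sigma),
\]
and we let $\cL^{(i)}_{f,\chi}$ be the specialization at $f$. The normalization in \cite{BL} differs from this one by units.

The tame levels of $\f$ and $\g_\chi$ are coprime, so for $\star=\chi$ the series $L(f',g',s)$ is the primitive $L$-function. For $\star=\Sigma$ it is the same function without its Euler factors at the primes $\ell\neq p$ of $\Sigma$. The points in \eqref{eq_interp} are Zariski dense, so
\begin{equation}\label{eq_imprim}
\pi_\chi(\cL_\Sigma)=e_\chi\,\cL^{(1)}_{\f,\chi}.
\end{equation}
Each of $\cL^{(1)}_{\f,\chi}$, $\cL^{(2)}_{\f,\chi}$ and $\cL^{(2)}_{f,\chi}$ is non-zero, because its range of interpolation contains points far inside the region of absolute convergence.

\subsection{Reciprocity laws}
The module $\Gr^{(i)}$ is the cyclotomic deformation of an unramified character. Perrin-Riou's map \cite[Theorems 8.2.3 and 8.2.8]{KLZ} sends its local cohomology to the corresponding module $\bD$. The kernel, the poles and the cokernel of this map are supported where the character of $\Gr^{(i)}$ is trivial or cyclotomic. We compose it with $H_\f\eta_\f\otimes\omega_{\g_\star}$ if $i=1$, and with $\omega_\f\otimes H_\chi\eta_{\g_\chi}$ if $i=2$ and $\star=\chi$. These functionals are bases, by \S\ref{sec_Ohta}, Definition~\ref{def_H} and the normalization $u(\xi)=e_1$. By Lemma~\ref{lem_image}(iii), the resulting map $\Col^{(i)}$ induces an isomorphism
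\begin{equation}\label{eq_Col}
H^1(\QQ_p,\Gr^{(i)})_P\xrightarrow{\ \sim\ }(B_\star)_P
\end{equation}
at every height-one prime $P$. We apply $\Col^{(i)}$ to classes in $H^1(C_\star^+)$ by first localizing them at $p$.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm_ERL}
We have $\Col^{(i)}(z_\chi)\sim\cL^{(i)}_{\f,\chi}$ for $i=1,2$, and $\Col^{(1)}(z_\Sigma)\sim\cL_\Sigma$.
\end{theorem}

\begin{proof}
This is \cite[Theorem 10.2.2]{KLZ}, applied for $i=2$ with the families exchanged. In that theorem the first family is a new cuspidal branch, while the second is a whole local factor of the Hecke algebra. So it also applies to $\g_\Sigma$.

The two sides differ there by a sign, by an Atkin--Lehner pseudo-eigenvalue (which is a unit), and by a smoothing factor. As $c_0\equiv1\bmod p$, that factor is congruent to $1-(\epsilon_f\epsilon_g)(c_0)^{-1}$ modulo the maximal ideal, where $\epsilon_g$ is the nebentype of the weight-one theta series of $\chi_0$. The character $\epsilon_g$ is odd, of conductor dividing $D_K\mathbf N\n$. By \eqref{eq_c} the factor is congruent to $2$, and hence is a unit.
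\end{proof}

Represent $C^+_\star$ by a matrix $D:B_\star^{a+1}\to B_\star^a$, and let $b_\star\in H^1(C_\star^+)$ be its vector of maximal minors, as in \eqref{eq_b}.

\begin{lemma}\label{lem_det}
At every height-one prime $P$, the elements $\Col^{(i)}(b_\star)$ and $\fd^{(i)}_\star$ generate the same ideal of $(B_\star)_P$.
\end{lemma}

\begin{proof}
There is an exact triangle $C_\star^{(i)}\to C_\star^+\to\RG(\QQ_p,\Gr^{(i)})$. By Lemma~\ref{lem_image}(iii) and \eqref{eq_Col}, its second map is represented at $P$ by a linear form $\mu$ on $(B_\star)_P^{a+1}$ which agrees with $\Col^{(i)}$ on $\ker D$. Hence $(C_\star^{(i)})_P$ is represented by the square matrix $(D;\mu)$. Its determinant is $\mu(b_\star)$.
\end{proof}

\section{The cyclotomic line: prior work}\label{sec_prior}

For a $p$-ordinary newform $f'$ of level prime to $p$, let $X(f')$ be the dual of the ordinary Selmer group of $\Hom(R_{f'}^*,\mu_{p^\infty})$ over the cyclotomic $\ZZ_p$-extension of $\QQ$. Let $\cL_p(f')$ be the corresponding $p$-adic $L$-function, normalized with integral periods as in \cite[\S\S16--17]{Kato}. Both are parametrized by the twists in $R^*_{f'}\otimes\cO[[\Gamma_\cyc]]^\sharp$. The unit root of $f'$ is not a root of unity. So $X(f')$ is pseudo-isomorphic to the ordinary $\widetilde H^2_{\rm f}$ of this representation \cite[\S9.6]{Nek}.

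Suppose that $\chi=\chi^c$. Then $\chi$ is the restriction of a Dirichlet character $\vartheta$ unramified at $p$, and $\Ind_{K/\QQ}\chi=\vartheta\oplus\vartheta\epsilon_K$. Write $x\mapsto x_\cyc$ for the map $A_\f\to\cO[[\Gamma_\cyc]]$. Lemma~\ref{lem_prim} gives
\begin{equation}\label{eq_cyc}
\bigl((\fd^{(1)}_\chi)_\cyc\bigr)=(e_\chi)_\cyc\cdot\Char X(f\otimes\vartheta)\cdot\Char X(f\otimes\vartheta\epsilon_K).
\end{equation}

\begin{theorem}[Kato {\cite[Theorem 17.4]{Kato}}]\label{thm_Kato}
The module $X(f')$ is torsion.
\end{theorem}

\begin{theorem}[Burungale--Castella--Skinner, Xu]\label{thm_cycMC}
Suppose that $\epsilon_f$ is trivial and that $p-1$ divides $k_f$.
\begin{itemize}
\item[i)] For $f'\in\{f,f\otimes\epsilon_K\}$, we have $\Char X(f')=(\cL_p(f'))$ in $\cO[[\Gamma_\cyc]]$.
\item[ii)] We have $(\cL^{(1)}_{\f,1})_\cyc\sim\cL_p(f)\,\cL_p(f\otimes\epsilon_K)$.
\end{itemize}
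\end{theorem}

\begin{proof}
Part (i) is \cite[Theorem 1]{Xu}. In weight two it is due to \cite{BCS}, and under a ramification hypothesis to \cite{Kato,SU}. It requires $p\geq5$, good ordinary reduction, trivial nebentype, absolute irreducibility of $\overline\rho_{f'}$, and an element of $G_{\QQ(\mu_{p^\infty})}$ whose coinvariants on $R_{f'}^*$ are free of rank one. The element of $G_{K^{\rm ab}}$ acting by $U$ in the proof of Lemma~\ref{lem_image} serves for both forms.

Part (ii) is the factorization of the integrally normalized Hida--Perrin-Riou function on the cyclotomic line \cite[Theorem 2(1)]{Xu}; for elliptic curves see also \cite[\S1.2]{CGS}. It requires that $N_f$ be prime to $D_K$ and that $\overline\rho_f|_{G_K}$ be irreducible.
\end{proof}

\section{The Euler system argument and results}\label{sec_results}

Lemma~\ref{lem_image}(i) shows that $(\bT_\star,\bT^+_\star)$ satisfies the standing hypotheses of Appendix~\ref{app}. Parts (ii) and (iii) of that lemma give condition (a) of Theorem~\ref{thm_ES} at every prime $P$ allowed in Proposition~\ref{prop_ES}. Let $E_\star$ be the module \eqref{eq_E} of local terms. By Lemma~\ref{lem_image}(iii), its summand at $p$ vanishes at all height-one primes.

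\subsection{The integral divisibility}\label{sec_div}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $P\neq P_\Eis$ be a height-one prime of $A_\f$. Condition (b) of Theorem~\ref{thm_ES} holds because $(A_\f)_P$ is a discrete valuation ring. By Lemma~\ref{lem_prim}(i), $e_\chi$ generates $\Fitt(E_\chi)_P$. The class $z_\chi$ is non-zero by Theorem~\ref{thm_ERL}. We may therefore apply Theorem~\ref{thm_ES} to the Euler system of Proposition~\ref{prop_ES}. It shows that $z_\chi=\fr\,b_\chi$ for a unique $\fr\in Q(A_\f)^\times$, and that
\[
\cR_{\f,\chi}:=\fr\,e_\chi
\]
lies in $(A_\f)_P$.

By Theorem~\ref{thm_ERL} and Lemma~\ref{lem_det}, the elements $\cL^{(i)}_{\f,\chi}$ and $\fr\,\fd^{(i)}_\chi$ have the same valuation at every height-one prime, including $P_\Eis$. As $A_\f$ is normal,
\begin{equation}\label{eq_main}
\cL^{(i)}_{\f,\chi}\sim\cR_{\f,\chi}\cdot\fd^{(i)}_\chi/e_\chi\qquad(i=1,2).
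\end{equation}
By Lemma~\ref{lem_prim}(ii), the quotient $\fd^{(i)}_\chi/e_\chi$ lies in $A_\f$ and generates $\Char(\fX^{(i)}_{\f,\chi})$.

It remains to treat $P_\Eis$ when $\chi$ is Eisenstein. Modulo $P_\Eis$, and after specializing at $f$, the element $\fd^{(1)}_\chi$ becomes $(\fd^{(1)}_{\chi\nu})_\cyc$ up to a unit. This is non-zero by \eqref{eq_cyc} and Theorem~\ref{thm_Kato}. So $\fd_\chi^{(1)}\notin P_\Eis$. Since $\cL^{(1)}_{\f,\chi}\in A_\f$, the case $i=1$ of \eqref{eq_main} shows that $\cR_{\f,\chi}$ is integral at $P_\Eis$. Thus $\cR_{\f,\chi}$ is integral at every height-one prime, and so lies in $A_\f$. This proves the theorem for $h=\f$.

All terms of \eqref{eq_main} now lie in $A_\f$. Specializing at $f$ and applying Lemma~\ref{lem_prim}(ii) with $A'=A_f$ gives the theorem for $h=f$. Finally, $\cR_{f,\chi}\neq0$ because $\cL^{(2)}_{f,\chi}\neq0$.
\end{proof}

\subsection{The equivariant divisibility}\label{sec_equiv}

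\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{eq_imprim} and \eqref{eq_main}, for each $\chi\in\cX$ we have
\[
0\neq\pi_\chi(\cL_\Sigma)\sim\cR_{\f,\chi}\,\pi_\chi(\fd^{(1)}_\Sigma).
\]
The kernels of the $\pi_\chi$ are the minimal primes of $B_\Sigma$. Hence $\cL_\Sigma$ and $\fd_\Sigma^{(1)}$ are not zero-divisors, and $\cR=\cL_\Sigma/\fd^{(1)}_\Sigma\in Q(B_\Sigma)$ satisfies $\pi_\chi(\cR)\sim\cR_{\f,\chi}$.

As $B_\Sigma$ is Cohen--Macaulay, the associated primes of $B_\Sigma/(\fd^{(1)}_\Sigma)$ have height one. To prove that $\cR\in B_\Sigma$, it therefore suffices to show that $\cR$ is integral at each height-one prime $P$. If $p\notin P$, this follows from Lemma~\ref{lem_primes}(ii) and Theorem~\ref{thmA}.

Suppose that $p\in P$. By Lemma~\ref{lem_primes}(i), $P$ contains all minimal primes and is the inverse image under $\pi_{\chi_0}$ of a height-one prime of $A_\f$. Local $H^2$ commutes with base change. Lemma~\ref{lem_prim}(i) and Nakayama's lemma therefore give $(E_\Sigma)_P=0$. By Theorem~\ref{thm_ERL}, the class $z_\Sigma$ is non-zero at every minimal prime. Proposition~\ref{prop_ES} and Theorem~\ref{thm_ES} now give $z_\Sigma\in(B_\Sigma)_P\,b_\Sigma$. Applying $\Col^{(1)}$ and Lemma~\ref{lem_det}, we obtain $\cL_\Sigma\in\fd^{(1)}_\Sigma(B_\Sigma)_P$, as required.

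Statement (a) says that $\cR$ is a unit. The maps $B_\Sigma\to A_\f\to A_f$ are local, so this holds if and only if one of the $\cR_{h,\chi}$ is a unit, and then all of them are units. The equivalence of (a), (b) and (c) follows from Theorem~\ref{thmA}.
\end{proof}

\subsection{The main conjectures}\label{sec_MC}

\begin{proposition}\label{prop_cyc}
Suppose that $\chi_0$ is the restriction of a Dirichlet character $\vartheta$. Then the equivalent statements of Theorem~\ref{thmB} hold if and only if
\[
\bigl((\cL^{(1)}_{\f,\chi_0})_\cyc\bigr)=\Char X(f\otimes\vartheta)\cdot\Char X(f\otimes\vartheta\epsilon_K).
\]
\end{proposition}

\begin{proof}
By \eqref{eq_main} and \eqref{eq_cyc}, the left side is $(\cR_{\f,\chi_0})_\cyc$ times the right side. The right side is non-zero by Theorem~\ref{thm_Kato}. So equality holds exactly when $(\cR_{\f,\chi_0})_\cyc$ is a unit. Up to a unit, this element is the image of $\cR$ under a local homomorphism.
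\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $\chi_0=1$. Then $\cX$ consists of all ray class characters modulo $\n$ of $p$-power order. The equality in Proposition~\ref{prop_cyc} holds by Theorem~\ref{thm_cycMC}. Statements (b) and (a) of Theorem~\ref{thmB} are parts (i) and (ii) of the theorem.
\end{proof}

\begin{remark}
The module $\fX_\Sigma$ and its Fitting ideal commute with base change. Theorems~\ref{thmB} and \ref{thmC}(ii) therefore descend without error terms to every quotient of $G$. This includes the anticyclotomic $\ZZ_p$-extension, and every finite abelian $p$-extension of $K$ unramified at the primes dividing $N_f$.
\end{remark}

\appendix
\section{Locally restricted Euler systems at a prime of the coefficient ring}\label{app}

We compare an Euler system with the determinant of a Selmer complex after localizing at one prime. The comparison between Kolyvagin systems and systems of minors comes from the theory of Stark systems \cite{MR16,BSS}; see \cite{BB} for a version with Selmer complexes. Taking a limit over the auxiliary primes is a form of Taylor--Wiles patching, applied to Kolyvagin systems by Sweeting \cite{Swe}. In the form below, irreducibility is needed only at the chosen prime.

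\subsection{Set up}\label{app_setup}
Let $B_0$ be a reduced, $\ZZ_p$-flat, complete Noetherian local ring with finite residue field. Put $B=B_0[[\Gamma_\cyc]]$, with maximal ideal $\m$. Let $T_0$ be a finite free $B_0$-module with a continuous action of $G_\Sigma=G_{\QQ,\Sigma}$, and $T_0^+$ a $G_{\QQ_p}$-stable direct summand. Let $T^+\subset T$ be their cyclotomic deformations, and put $T^-=T/T^+$. We assume the following.
\begin{itemize}
\item[(H1)] Some $\sigma\in G_{\QQ(\mu_{p^\infty})}$ acts on $T$ by $-1$.
\item[(H2)] Some $\tau\in G_{\QQ(\mu_{p^\infty})}$ has $T/(\tau-1)T\cong B$, and $(X-1)^2$ divides $\det(1-\tau X\mid T)$.
\item[(H3)] $\rk T^{c=-1}=\rk T^-+1$.
\end{itemize}
For any $G_{\QQ_p}$-stable direct summand $F\subset T$, set
\begin{equation}\label{eq_C}
C(T,F)=\mathrm{Cone}\bigl(\RG(G_\Sigma,T)\longrightarrow\RG(\QQ_p,T/F)\bigr)[-1].
\end{equation}
This complex is perfect and commutes with base change. By (H1) and global duality, its reduction modulo $\m$ has cohomology only in degrees one and two. So it is represented by a map of free modules in those degrees. By the Euler characteristic formulae, their ranks differ by $\rk T^{c=-1}-\rk(T/F)$.

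In particular $C=C(T,T^+)$ is represented by a matrix $D:B^{a+1}\to B^a$. Define $b\in\ker D=H^1(C)$ by
\begin{equation}\label{eq_b}
\mu(b)=\det(D;\mu)\qquad\text{for all linear forms $\mu$ on }B^{a+1}.
\end{equation}
Let $Y=H^2_c(G_\Sigma,T)$ denote cohomology with compact support. As $H^3_c(G_\Sigma,T)=0$, there is an exact sequence
\begin{equation}\label{eq_E}
Y\longrightarrow H^2(C)\longrightarrow E\longrightarrow0,\qquad
E=H^2(\QQ_p,T^+)\oplus\bigoplus_{\ell\in\Sigma,\ \ell\neq p}H^2(\QQ_\ell,T).
\end{equation}
Let $Z$ be the image of $Y$. No finite prime splits completely in the cyclotomic $\ZZ_p$-extension. Hence $E$ is torsion, and $T^-$ has no invariants over any finite extension of $\QQ_p$.

\begin{defn}\label{def_ES}
A \emph{locally restricted Euler system} for $(T,T^+)$ is a collection of classes $z_m\in H^1(\QQ(m),T)$, indexed by the square-free $m$ prime to $\Sigma$ and to some fixed integer, with the following properties.
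\begin{itemize}
\item[i)] $z_m$ is unramified outside $\Sigma$ and $m$, and maps to zero in $H^1(\QQ(m)\otimes\QQ_p,T^-)$.
\item[ii)] The corestriction of $z_{m\ell}$ to $\QQ(m)$ is $P_\ell(\Fr_\ell^{-1})z_m$, where $P_\ell(X)=\det(1-\Fr_\ell X\mid T)$.
\end{itemize}
\end{defn}

In particular $z_1\in H^1(C)\subset B^{a+1}$.

\subsection{The Euler system bound}

\begin{theorem}\label{thm_ES}
Let $P$ be a prime of $B$ that contains all minimal primes, and put $k=k(P)$. Assume that
\begin{itemize}
\item[a)] $T\otimes k$ is absolutely irreducible and $H^0(\QQ_p,T^-\otimes k)=0$;
\item[b)] $E_P$ has projective dimension at most one over $B_P$.
\end{itemize}
Let $\{z_m\}$ be a locally restricted Euler system such that $z_1$ is non-zero modulo each minimal prime. Then $H^2(C)$ is torsion, so that $z_1=\fr\,b$ for a unique $\fr\in Q(B)$. Moreover
\[
\fr\cdot\Fitt_B(E)\subset B_P .
\]
\end{theorem}

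Let $G_\Omega\subset G_\Sigma$ be the kernel of the action on $T$ and $\mu_{p^\infty}$. Fix bases of $T/(\tau-1)T$ and of $\ZZ_p(1)$. By (H2), $T^{\tau=1}$ is a direct summand of $T$ of rank one; fix a basis $t_0$ of it.

Let $M$ be a finitely generated $B$-module and $g\in G_\Omega\tau$. Evaluating cocycles at $g$, modulo $\tau-1$, gives a map $H^1(G_\Sigma,T\otimes M)\to M$, which we write $x\mapsto x(g)$. By global duality and (H1),
\[
\Hom_B(Y,M)=H^1\bigl(G_\Sigma,\Hom_B(T,M)(1)\bigr),\qquad\phi\leftrightarrow x_\phi ,
\]
functorially in $M$. So there is an element $y(g)\in Y$ such that $\phi(y(g))=x_\phi(g)(t_0)$ for all $M$ and $\phi$.

\begin{lemma}\label{lem_cheb}
Let $\q\subset P$ be a prime. Let $x\in H^1(C\otimes B/\q)$ and $\phi\in\Hom_B(Y,B/\q)$ be non-zero. Each of the conditions $x(g)=0$ and $\phi(y(g))=0$ defines a subset of $G_\Omega\tau$ of Haar measure at most $1/p$. The measure is zero if $p\notin\q$.
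\end{lemma}

\begin{proof}
The conditions in (a) pass from $P$ to $\q$. The second one shows that $x$ has non-zero image in $H^1(G_\Sigma,T/\q T)$. So in either case we have a non-zero class $x'\in H^1(G_\Sigma,W)$, where $W$ is $T/\q T$ or $\Hom_B(T,B/\q)(1)$.

The element $\sigma$ is central in $G_\Sigma/G_\Omega$ and acts on $W$ by $-1$. Hence $H^1(G_\Sigma/G_\Omega,W)=0$, and $x'$ restricts to a non-zero homomorphism on $G_\Omega$. Its image is stable under $G_\Sigma$, so it spans $W\otimes k(\q)$. The induced homomorphism $G_\Omega\to W/(\tau-1)W\cong B/\q$ is therefore non-zero. Its kernel has index at least $p$, and has infinite index if $p\notin\q$. Since $x'(g'\tau)=x'(g')+x'(\tau)$ for $g'\in G_\Omega$, the set in question is empty or a translate of that kernel.
\end{proof}

The next statement records all that we need from Kolyvagin's derivative construction. We denote by $s_1,\dots,s_r$ the coordinates on the second summand of $B^{a+1}\oplus B^r$.

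\begin{proposition}\label{prop_patch}
Let $g_1,\dots,g_r\in G_\Omega\tau$. There exist a map
\[
\widetilde D=(D,\partial_1,\dots,\partial_r):B^{a+1}\oplus B^r\longrightarrow B^a,
\]
linear forms $\lambda_1,\dots,\lambda_r$ on $B^{a+1}\oplus B^r$, and vectors $\kappa_S\in\ker\widetilde D$ for $S\subset\{1,\dots,r\}$, with the following properties.
\begin{itemize}
\item[i)] The class of $\partial_i\in B^a$ in $H^2(C)$ is a unit multiple of the image of $y(g_i)$.
\item[ii)] For every finitely generated $M$ and every $x\in H^1(C\otimes M)\subset M^{a+1}$, we have $\lambda_i(x,0)=x(g_i)$.
\item[iii)] We have $\kappa_\emptyset=(z_1,0)$. If $i\notin S$, then
\[
s_i(\kappa_S)=0,\qquad\lambda_i(\kappa_{S\cup\{i\}})=0,\qquad s_i(\kappa_{S\cup\{i\}})=\lambda_i(\kappa_S).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $B_j=B/\m^j$ and $T_j=T/\m^jT$ for $j\geq1$. Choose a decreasing basis of open normal subgroups $U_j$ of $G_\Sigma$. We may assume that $U_j$ acts trivially on $T_j$ and $\mu_{p^j}$, and that all classes in the finite group $H^1(G_\Sigma,\Hom(T_j,\mu_{p^\infty}))$ vanish on $U_j$. For each $j$, choose distinct primes $\ell_1,\dots,\ell_r$, allowed in the Euler system, with $\Fr_{\ell_i}\in g_iU_j$. We construct the data over $B_j$ and then pass to a limit.

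\emph{The matrices.} The group $H^1(\QQ_{\ell_i},T_j)$ is the direct sum of its unramified and transverse parts \cite[\S1.2]{MR04}. The first is $T_j/(\tau-1)T_j=B_j$. We identify the second with $B_j$ through the finite-singular isomorphism, after fixing a generator of $\Gal(\QQ(\ell_i)/\QQ)$.

Let $C_j'$ be the Selmer complex of $T_j$ which has the same local conditions as $C$ at $\Sigma$, and has the local condition $\tau_{\leq1}\RG(\QQ_{\ell_i},T_j)$ at each $\ell_i$. The two projections of $H^1(\QQ_{\ell_i},T_j)$ give morphisms $\lambda_i$ (unramified part) and $s_i$ (transverse part) from $C'_j$ to $B_j[-1]$. Imposing the unramified condition at $\ell_i$ is the same as omitting $\ell_i$ from the set of primes \cite[\S7.8]{Nek}. So there is an exact triangle
\[
C\otimes B_j\longrightarrow C'_j\xrightarrow{(s_i)}B_j^r[-1].
\]
It shows that $C'_j$ is represented by a matrix $(D,\partial_1,\dots,\partial_r)$ over $B_j$, where the $\partial_i$ lift the connecting maps and the $s_i$ are the last coordinates. This is a complex of free modules, so $\lambda_i$ is represented by a linear form. On $H^1(C\otimes M)$, for a finite $B_j$-module $M$, that form is evaluation at $\Fr_{\ell_i}$.

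The connecting map at $\ell_i$ factors through $H^2_c(G_\Sigma,T_j)=Y/\m^jY$. By Poitou--Tate duality, it is dual to the localization map
\[
H^1(G_\Sigma,\Hom(T_j,\mu_{p^\infty}))\longrightarrow H^1_{\rm ur}(\QQ_{\ell_i},\Hom(T_j,\mu_{p^\infty})).
\]
By the choice of $U_j$, its image is the submodule generated by $y(g_i)$. This gives (i) over $B_j$.

\emph{The derivative classes.} For $S\subset\{1,\dots,r\}$, put $m=\prod_{i\in S}\ell_i$ and $\Delta_m=\Gal(\QQ(m)/\QQ)$. Let $C_m$ be the complex \eqref{eq_C} of $T\otimes B[\Delta_m]$, with $\Sigma$ enlarged by all the $\ell_i$. By Definition~\ref{def_ES}(i), $z_m\in H^1(C_m)\subset H^1(\QQ(m),T)$. The ideal $\m^j$ contains $\ell_i-1$ and $P_{\ell_i}(1)$. The usual induction \cite[\S4.4]{Rubin} thus shows that Kolyvagin's derivative of $z_m$ is $\Delta_m$-invariant modulo $\m^jH^1(C_m)$. The complex $C_m$ consists of free $B[\Delta_m]$-modules in degrees one and two, so
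\[
H^1(C_m\otimes_BB_j)^{\Delta_m}=H^1(C_1\otimes_BB_j)=H^1(C'_j).
\]
The derivative therefore defines $\kappa_S\in H^1(C'_j)$, and $\kappa_\emptyset=(z_1,0)$.

\emph{The limit.} Lift all these matrices, forms and vectors to $B$. Their sizes do not depend on $j$, and $B$ is compact, so they converge along a subsequence. The limits satisfy $\widetilde D\kappa_S=0$ and (i). They satisfy (ii) because $\Fr_{\ell_i}$ tends to $g_i$.

\emph{The relations.} Let $x:B\to\cO_x$ be a continuous map to the ring of integers of a finite extension of $\QQ_p$, with maximal ideal $\m_x$. Suppose that $\Fr_\ell^{p^n}-1$ is injective on $T_x=T\otimes\cO_x$ for all $n$ and for each of the countably many primes $\ell$ chosen above. Over each point of $B_0$, this excludes only countably many values of the cyclotomic variable. So the kernels of such $x$ have zero intersection, and it suffices to check (iii) after applying $x$.

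The classes $z_m$ specialize to an Euler system for $T_x$ which extends along the cyclotomic $\ZZ_p$-extension. The images of the $\kappa_S$ modulo $\m_x^j$ are its derivative classes. By \cite[Theorem 3.2.4 and Appendix A]{MR04}, the derivative classes form a Kolyvagin system once certain correction terms are added. Each correction term has a factor $P_{\ell_i}(\Fr^{-1})$, taken modulo the square of an augmentation ideal. Modulo $\m_x^j$ that factor vanishes, because $P_{\ell_i}$ has a double root at $1$ by (H2). Hence the derivative classes are themselves unramified at $\ell_i$ for $i\notin S$, transverse at $\ell_i$ for $i\in S$, and related by the finite-singular isomorphisms. These are the relations in (iii) modulo $\m_x^j$. Letting $j$ tend to infinity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ES}]
\emph{Step 1: $H^2(C)$ is torsion.} As $E$ is torsion, it suffices to treat $Z$. Suppose that there is a non-zero map $\phi:Z\to B/\q$ with $\q$ minimal. By Lemma~\ref{lem_cheb}, we can choose $g_1$ with $\phi(y(g_1))\neq0$ and $z_1(g_1)\notin\q$. Apply Proposition~\ref{prop_patch} with $r=1$. Then $s_1(\kappa_{\{1\}})=z_1(g_1)$. The equation $\widetilde D\kappa_{\{1\}}=0$ shows that $z_1(g_1)\,y(g_1)$ maps to zero in $Z$, a contradiction. So $\ker D$ has rank one at each minimal prime and is generated there by $b$. This defines $\fr$.

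\emph{Step 2: choice of the $g_i$.} By (b), the kernel $F$ of $B_P^a\to E_P$ is free, and it has rank $a$. The map $D$ takes values in $F$, with cokernel $Z_P$. Put $r=\dim_kZ\otimes k$. The kernel $V$ of $D:k^{a+1}\to F\otimes k$ has dimension $r+1$, and it is contained in $H^1(C\otimes k)$. We claim that there are $g_1,\dots,g_r\in G_\Omega\tau$ such that
\begin{itemize}
\item the $y(g_i)$ form a basis of $Z\otimes k$;
\item the forms $x\mapsto x(g_i)$ are linearly independent on $V$;
\item no $z_1(g_i)$ lies in a minimal prime.
\end{itemize}
Given $g_1,\dots,g_{i-1}$ with $i\leq r$, choose a non-zero $\phi:Z\to k$ that kills $y(g_1),\dots,y(g_{i-1})$. Choose also a non-zero $x\in V$ that vanishes at $g_1,\dots,g_{i-1}$. After scaling, both are defined over $B/P$. By Lemma~\ref{lem_cheb}, outside a set of measure at most $2/p$ we have $\phi(y(g))\neq0$, $x(g)\neq0$, and $z_1(g)$ in no minimal prime. Take such a $g$ as $g_i$. This proves the claim. We now apply Proposition~\ref{prop_patch} to these elements.

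\emph{Step 3: a system of minors.} For $S\subset\{1,\dots,r\}$, let $M_S$ be the matrix obtained from $\widetilde D$ by appending $r$ rows, the $i$-th being $\lambda_i$ if $i\in S$ and $s_i$ if $i\notin S$. It has $a+r$ rows and $a+r+1$ columns. By Proposition~\ref{prop_patch}(iii), $\kappa_S\in\ker M_S$. Define $b_S\in\ker M_S$ by
\[
\mu(b_S)=(-1)^{r+|S|}\det(M_S;\mu)\qquad\text{for all linear forms }\mu .
\]
Then $b_\emptyset=(b,0)$. Exchanging two rows of a determinant gives
\begin{equation}\label{eq_switch}
s_i(b_{S\cup\{i\}})=\lambda_i(b_S)\qquad(i\notin S),
\end{equation}
which is the relation satisfied by the $\kappa_S$.

Let $I=\{1,\dots,r\}$. By the first condition of Step 2, $\widetilde D$ maps $k^{a+1+r}$ onto $F\otimes k$, with kernel $V\oplus0$. By the second, the $\lambda_i$ map this kernel onto $k^r$. By Nakayama's lemma, the image of $M_I$ over $B_P$ is $F\oplus B_P^r$, and so its cokernel is $E_P$. The entries of $b_I$ are the maximal minors of $M_I$. They therefore generate $\Fitt_B(E)_P$.

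\emph{Step 4: $\kappa_I=\fr\,b_I$.} It suffices to prove this over the residue field at each minimal prime. There $b_I\neq0$, because $E$ is torsion. Whenever $b_S\neq0$, the kernel of $M_S$ is the line spanned by $b_S$, so that $\kappa_S=\fr_Sb_S$ for a scalar $\fr_S$.

Suppose that $b_S\neq0$ and $S\neq\emptyset$. We claim that $s_i(b_S)\neq0$ for some $i\in S$. If not, all the $s_i$ vanish on $b_S$. By Step 1, $b_S$ is then a non-zero multiple of $(z_1,0)$. For $i\in S$ this contradicts the relations $\lambda_i(b_S)=0$ and $z_1(g_i)\neq0$.

Choose such an $i$ and put $S'=S\setminus\{i\}$. By \eqref{eq_switch}, $\lambda_i(b_{S'})=s_i(b_S)\neq0$, so $b_{S'}\neq0$. The relation $\lambda_i(\kappa_{S'})=s_i(\kappa_S)$ then gives $\fr_{S'}=\fr_S$. Starting from $I$ and repeating this $r$ times, we find that $\fr_I=\fr_\emptyset=\fr$.

The entries of $\kappa_I=\fr\,b_I$ lie in $B$, and those of $b_I$ generate $\Fitt_B(E)_P$. Hence $\fr\cdot\Fitt_B(E)\subset B_P$.
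\end{proof}

\end{document}
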